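# Optimal decay in the Balian–Low theorem for shift-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Northington and Powell proved that frame generators of a shift-invariant space with nontrivial extra invariance satisfy $\int|x||F|^2=\infty$. We strengthen this to a sharp tail bound and determine all nondecreasing radial weights that can replace $|x|$. We then replace the frame hypothesis by the weaker $(C_q)$ property and find the critical decay exponent in every dimension. It is $d+1-2d/q$ in general and $\min(d+1-2d/q,\,2)$ for minimal systems. The sharpness of the second exponent answers a question of Nitzan, Northington and Powell in the negative.

## 1. Introduction

Let $\Lambda\subset\mathbb R^d$ be a lattice and $F=(f_1,\dots,f_K)$ a nonzero tuple in $L^2(\mathbb R^d)$. Let $\mathcal T(F)$ be the system of translates $f_k(\cdot-\lambda)$, $\lambda\in\Lambda$. Let $V$ be its closed span and $\rho$ the least number of generators of $V$. Put
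$$|F|^2=\sum_k|f_k|^2,\qquad \tau_F(R)=\int_{|x|>R}|F(x)|^2\,dx .$$
Throughout, $2\le q\le\infty$, $1/p+1/q=1$, and
$$t_q=d+1-\frac{2d}{q}.$$

Following Nitzan and Olevskii [8], $\mathcal T(F)$ is a *$(C_q)$-system* if each $g\in V$ is a limit of finite linear combinations whose coefficients have $\ell^q$ norm at most $C\|g\|_2$. By the Hahn–Banach theorem this is equivalent to
$$\|g\|_2\le C\Big(\sum_{k,\lambda}|\langle g,f_k(\cdot-\lambda)\rangle|^p\Big)^{1/p}\qquad(g\in V).\tag{1.1}$$
For $q=2$ this is the lower frame inequality alone. A system is *minimal* if no element lies in the closed span of the others.

### Previous results

Improving work of Aldroubi, Sun and Wang [1] and of Tessera and Wang [12], Hardin, Northington and Powell [4, Theorem 1.3] proved the following. If $\mathcal T(F)$ is a frame for $V$ and
$$V\text{ is invariant under a lattice }\Gamma\supset\Lambda\text{ with }[\Gamma:\Lambda]\nmid\rho,\tag{1.2}$$
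then $\int|x||F|^2=\infty$.

The strongest later result I know is due to Nitzan, Northington and Powell [10, Theorems 1.13 and 1.14]. They assume that $V$ is invariant under a translation $\gamma$ with $\rho\gamma\notin\Lambda$. This implies (1.2), because torsion points are dense in every closed subgroup of a torus. They prove that if $\mathcal T(F)$ is a *minimal* $(C_q)$-system, then
$$\int|x|^{\min(t_q,2)}|F|^2=\infty .$$
The case $q=\infty$ covers all minimal systems. They show that the exponent is sharp when $d=1$ or $q\in\{2,\infty\}$. In the other cases they remark that it does not appear to be sharp, and ask whether it can be replaced by $2/p$.

### New results

For a lattice $\Gamma$ with dual $\Gamma^*$, let
$$D_\Gamma(\xi)=\dim\operatorname{span}\big\{(\hat f_k(\xi+\gamma))_{\gamma\in\Gamma^*}:1\le k\le K\big\}.$$
We use the following hypothesis.

**(H)** $V$ is invariant under a lattice $\Gamma\supseteq\Lambda$ for which $D_\Gamma$ is not almost everywhere constant.

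Condition (1.2) implies (H). Indeed $\rho=\operatorname{ess\,sup}D_\Lambda$, and $\Gamma$-invariance gives $D_\Lambda(\xi)=\sum_{n\in\Lambda^*/\Gamma^*}D_\Gamma(\xi+n)$; see [4, Proposition 2.1 and Theorem 2.2]. With $\Gamma=\Lambda$, (H) also covers the second main theorem of [4], which concerns frames with $K=\rho$ that are not Riesz bases.

**Theorem A (frames).** *Assume (H), and let $\mathcal T(F)$ be a frame for $V$. Then there is $c>0$ such that*
$$\tau_F(R)\ge c/R\qquad\text{for all }R\ge1 .$$
*Consequently $\int W(|x|)|F|^2=\infty$ for every nondecreasing $W\ge0$ with $\int_1^\infty W(r)r^{-2}dr=\infty$. For every other nondecreasing $W\ge0$, this conclusion fails for an orthonormal generator of a translation-invariant space.*

Fix any $\theta\in(0,1)$ and define the moment localized at scale $R$:
$$M_t(R)=\int|x|^t\min\Big(\frac{|x|}R,\frac R{|x|}\Big)^{\theta}|F(x)|^2\,dx .$$

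**Theorem B (beyond frames).** *Assume (H).*

1. *If $\mathcal T(F)$ is a $(C_q)$-system, then $\inf_{R\ge1}M_{t_q}(R)>0$. In particular,*
$$\limsup_{R\to\infty}R^{t_q}\tau_F(R)>0\qquad\text{and}\qquad\int\frac{|x|^{t_q}}{\log(2+|x|)}\,|F|^2=\infty .$$
2. *If $\mathcal T(F)$ is minimal, then $\sum_{j\ge1}1/M_2(2^j)<\infty$. In particular,*
$$\int\frac{|x|^2}{\log^2(2+|x|)}\,|F|^2=\infty .$$

Part 1 assumes neither minimality nor an upper frame bound.

**Theorem C (sharpness).** *Let $d\ge1$, $2<q\le\infty$ and $\varepsilon>0$. Each of the following holds for some nonzero $f$ whose space $V$ is invariant under all translations, and hence satisfies (1.2).*

1. *$\mathcal T(f)$ is a $(C_q)$-system, and $\tau_f(R)\le R^{-t_q}e^{C\sqrt{\log R}}$ for $R\ge2$.*
2. *$\mathcal T(f)$ is a minimal $(C_q)$-system, and $\tau_f(R)\le R^{-\min(t_q,2)}e^{C\sqrt{\log R}}$ for $R\ge2$.*
3. *$\mathcal T(f)$ is minimal, and $\int|x|^2\log^{-2-\varepsilon}(2+|x|)\,|f|^2<\infty$.*

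Theorems A and B strictly strengthen the quoted theorems of [4] and [10]. Theorems B and C identify both critical exponents for all $d$ and $q$.

For $d\ge2$ and $2<q<\infty$ we have $\min(t_q,2)>2/p$, so the question in [10] has a negative answer in every open case. For $q>2d/(d-1)$, redundant systems can decay strictly faster than minimal ones. I do not determine the optimal subpolynomial factor in parts 1 and 2 of Theorem C.

## 2. Notation

A linear change of variables reduces all statements to $\Lambda=\mathbb Z^d$. We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Positive constants $c,C$ may change from line to line, but never depend on the scale or on a test function.

In Sections 2–4 we assume (H). With $N=[\Gamma:\mathbb Z^d]$ we have $N\mathbb Z^d\subset\Gamma^*\subset\mathbb Z^d$. Put
$$\mathcal H=\ell^2(\Gamma^*),\qquad \Phi_k(\xi)=(\hat f_k(\xi+\gamma))_{\gamma\in\Gamma^*}\in\mathcal H .$$
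Let $\Phi(\xi):\mathbb C^K\to\mathcal H$ have columns $\Phi_k(\xi)$, and let $\Pi(\xi)$ be the orthogonal projection onto its range.

The $\Gamma$-translates of $F$ also span $V$. The range function theorem [2, Proposition 1.5] therefore says that, for $g\in L^2$,
$$g\in V\iff(\hat g(\xi+\gamma))_{\gamma\in\Gamma^*}\in\operatorname{ran}\Phi(\xi)\ \text{ for a.e. }\xi.\tag{2.1}$$
The same statement holds for the fibers indexed by $\mathbb Z^d$.

Let $D=\operatorname{ess\,sup}D_\Gamma$, $E=\{D_\Gamma=D\}$ and $X=[0,N]^d$. By (H), both $X\cap E$ and $X\setminus E$ have positive measure.

## 3. Proof of Theorem A

We compare a function that has a jump with a band-limited smoothing of it. This idea was used by Kolountzakis and Wolff [6], who obtained the tail bound for Fourier transforms of indicator functions, and by Nitzan and Olsen [9] for Gabor systems.

By [12] (see [4, Theorem 2.3]), there is $a>0$ such that the nonzero singular values of $\Phi(\xi)$ lie in $[a,1/a]$ for a.e. $\xi$. Take $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and $\varphi=1$ on the unit ball. Form $\Phi^R$ from the functions $\varphi(x/R)f_k(x)$.

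Then $\Phi^R=\Phi*R^d\hat\varphi(R\,\cdot)$ is $CR$-Lipschitz in operator norm. Plancherel's theorem gives $\int_X\|\Phi-\Phi^R\|^2\le C\tau_F(R)$.

Let $\sigma$ and $\sigma_R$ be the $D$-th largest singular values of $\Phi$ and $\Phi^R$. Singular values are 1-Lipschitz in operator norm. Hence $\sigma_R$ is $CR$-Lipschitz and
$$\int_X|\sigma-\sigma_R|^2\le C\tau_F(R)\to0 .$$
Moreover $\sigma\ge a$ on $E$ and $\sigma=0$ off $E$.

Set $v_R=\min(\max(\sigma_R,a/3),2a/3)$. Then $v_R$ converges in $L^1(X)$ to the nonconstant function $\frac a3(1+1_E)$. For large $R$, the $L^1$ Poincaré inequality gives
$$c\le\int_X|\nabla v_R|\le CR\,\big|\{\xi\in X:a/3<\sigma_R<2a/3\}\big|\le CR\,\tau_F(R).$$
The last step uses that $|\sigma-\sigma_R|\ge a/3$ on the displayed set. Monotonicity of $\tau_F$ extends the bound to all $R\ge1$.

For nondecreasing $W\ge0$ it follows that
$$\int W(|x|)|F|^2\ge c\sum_{j\ge1}\big(W(2^j)-W(2^{j-1})\big)2^{-j}.$$
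By summation by parts, this diverges if $\sum_j2^{-j}W(2^j)=\infty$, that is, if $\int_1^\infty W(r)r^{-2}dr=\infty$.

Conversely, take $\hat f=1_{[0,1]^d}$. Then $\tau_f(R)\le C/R$, so $\int W(|x|)|f|^2\le C\sum_{j\ge0}2^{-j}W(2^j)$. ∎

## 4. Proof of Theorem B

We find about $R^{d-1}$ cubes of side about $1/R$ on which the rank changes. On each cube we construct a polynomial operator that nearly annihilates the generators but does not annihilate their span. This avoids differentiating singular values, which need not inherit higher Sobolev regularity.

Let $Q=[-2,2]^d$ and $Q'=[-3,3]^d$. Fix a real $\psi\in C^\infty$ supported in $Q'$ with $\psi=1$ on $Q$.

### 4.1. Three lemmas

**Lemma 4.1.** *For every large integer $R$ there is a set $Z_R\subset\{0,\dots,NR-1\}^d$ of at least $cR^{d-1}$ points, pairwise incongruent modulo $R\Gamma^*$, with the following property. For $z\in Z_R$, the set $\{y\in Q:(z+y)/R\in E\}$ and its complement in $Q$ both have measure at least $1/2$.*

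*Proof.* Call $z$ black if at least half of $(z+[0,1]^d)/R$ lies in $E$, and white otherwise. The averages of $1_E$ over these cubes converge to $1_E$ in $L^1(X)$. So for large $R$ there are at least $cR^d$ points of each colour.

Join every black point to every white point by the lattice path that adjusts the coordinates in order. Each edge lies on at most $(NR)^{d+1}$ paths, and each path contains an edge with ends of different colours. Hence there are at least $cR^{d-1}$ such edges. Their black ends have the required property. Keeping one point from each congruence class loses a factor of at most $N^d$. ∎

**Lemma 4.2.** *Let $0<s\le m$ with $m$ an integer, and let $u\in H^s(\mathbb R^d)$. There are polynomials $P_z$ of degree less than $m$ such that*
$$\sum_{z\in\mathbb Z^d}\big\|\psi\,(u(z+\cdot)-P_z)\big\|_{H^s}^2\le C\int\min(|x|^{2m},|x|^{2s})\,|\hat u(x)|^2dx .$$

*Proof.* Write $u=u_0+u_1$ with $\hat u_0=\hat u\,1_{|x|\le1}$. We have $\sum_z\|\psi\,u_1(z+\cdot)\|_{H^s}^2\le C\|u_1\|_{H^s}^2$, by Leibniz's rule for integer $s$ and by interpolation in general.

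The higher-order Poincaré inequality on $Q'$ gives polynomials with
$$\|\psi\,(u_0(z+\cdot)-P_z)\|_{H^m}^2\le C\int_{z+Q'}|\nabla^mu_0|^2 .$$
Sum over $z$ and apply Plancherel's theorem. ∎

**Lemma 4.3.** *Let $U_1,\dots,U_K\in L^2(Q;\mathcal H)$, and let $\Pi_U(y)$ be the projection onto the span of the $U_k(y)$. Suppose that $\{\operatorname{rank}\Pi_U<D\}$ and $\{\operatorname{rank}\Pi_U\ge D\}$ both have measure at least $1/2$. Let $P_k$ be $\mathcal H$-valued polynomials of degree less than $m$ with $\sum_k\|U_k-P_k\|_{L^2(Q)}^2\le\epsilon^2$.*

*Then there are a Hilbert space $\mathcal K$ and a polynomial $L$ of degree at most $Km$, with values in the bounded operators $\mathcal H\to\mathcal K$, such that*
$$\sup_Q\|L\|\le1,\qquad\sup_Q\|LP_k\|\le C\epsilon,\qquad\big|\{y\in Q:\|L(y)\Pi_U(y)\|\ge c\}\big|\ge\tfrac14 .$$
*The constants depend only on $d,m,K$.*

*Proof.* We use the Remez inequality [3]: for real polynomials $S$ of bounded degree and measurable $Y\subset Q$ with $|Y|\ge1/4$,
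$$\sup_Q|S|\le C\sup_Y|S|.\tag{4.1}$$
For $I\subset\{1,\dots,K\}$ let $P_I=\bigwedge_{i\in I}P_i$. Then $\|P_I\|^2$ is a Gram determinant, so it is a real polynomial of degree at most $2Km$. Put
$$a_j=\max_{|I|=j}\sup_Q\|P_I\|,\qquad P_\emptyset=1,\quad a_0=1 .$$

By Chebyshev's inequality, there is a set $Y$ with $|Y|\ge1/4$ on which $\operatorname{rank}\Pi_U<D$ and $\sum_k\|U_k-P_k\|^2\le4\epsilon^2$. Let $y\in Y$ and $|I|=D$. Choose a unit vector $(\alpha_i)_{i\in I}$ with $\sum\alpha_iU_i(y)=0$, and an index $i_0$ with $|\alpha_{i_0}|\ge D^{-1/2}$. Then
$$|\alpha_{i_0}|\,\|P_I(y)\|=\Big\|\Big(\sum_i\alpha_iP_i(y)\Big)\wedge P_{I\setminus\{i_0\}}(y)\Big\|\le2\epsilon\,a_{D-1}.$$
By (4.1), $a_D\le C_0\epsilon\,a_{D-1}$.

Let $j\in\{1,\dots,D\}$ be the least index with $a_j\le C_0\epsilon\,a_{j-1}$. Minimality of $j$ gives $a_{j-1}>0$. Choose $I$ with $|I|=j-1$ attaining $a_{j-1}$, and define
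$$\mathcal K=\textstyle\bigwedge^j\mathcal H,\qquad L(y)v=a_{j-1}^{-1}\,P_I(y)\wedge v .$$
On $Q$ we have $\|L\|\le1$ and $\|LP_k\|\le a_j/a_{j-1}\le C_0\epsilon$.

If $\operatorname{rank}\Pi_U(y)\ge D$, its range contains a unit vector orthogonal to the $j-1$ vectors $P_i(y)$, $i\in I$. Thus $\|L(y)\Pi_U(y)\|\ge\|P_I(y)\|/a_{j-1}$. By (4.1), the last quantity is at least $c$ outside a set of measure less than $1/4$. ∎

### 4.2. The local operators

Fix $t\ge1$. Put $s=(t-\theta)/2$ and take an integer $m\ge(t+\theta)/2$. We may assume that every $\hat f_k$ is in $H^s$, since otherwise $M_t\equiv\infty$.

Let $R$ be a large integer. Apply Lemma 4.2 to $u_k(y)=\hat f_k(y/R)$ to obtain polynomials $P_{k,z}$. For $z\in Z_R$ put
$$U_k(y)=\Phi_k\Big(\frac{z+y}R\Big)=\big(u_k(z+R\gamma+y)\big)_{\gamma\in\Gamma^*},\qquad P_k=(P_{k,z+R\gamma})_{\gamma\in\Gamma^*},$$
$$\epsilon_z^2=\sum_k\|\psi\,(U_k-P_k)\|^2_{H^s(\mathbb R^d;\mathcal H)} .$$
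The points $z+R\gamma$ are all distinct, and $\hat u_k(x)=R^df_k(-Rx)$. Hence
$$\sum_{z\in Z_R}\epsilon_z^2\le CR^{d-t}M_t(R).\tag{4.2}$$
In particular $P_k\in L^2(Q;\mathcal H)$, so the coefficients of $P_k$ lie in $\mathcal H$.

Lemma 4.3 now provides $L=L_z$ with
$$\big\|L(y)\,\Pi\big((z+y)/R\big)\big\|\ge c\quad\text{on a subset of $Q$ of measure at least }1/4.\tag{4.3}$$
Since the degrees are bounded, the coefficients of $L$ have norm at most $C$, and those of $LP_k$ have norm at most $C\epsilon_z$. Writing $\psi LU_k=L\psi(U_k-P_k)+\psi LP_k$, we obtain
$$\sum_k\|\psi LU_k\|_{H^s(\mathbb R^d;\mathcal K)}^2\le C\epsilon_z^2.\tag{4.4}$$

### 4.3. $(C_q)$-systems

Take $t=t_q$, so that $s>d(1/2-1/q)$. We first show that every scalar $v\in H^s$ supported in $Q'$ satisfies
$$\big\|\big(R^{-d}\hat v(n/R)\big)_{n\in\mathbb Z^d}\big\|_{\ell^p}\le CR^{-d/q}\|v\|_{H^s}.\tag{4.5}$$
Choose $\tilde\psi\in C_c^\infty$ equal to 1 on $Q'$. Then $v=\tilde\psi v$, so $|\hat v|^2\le C|\hat v|^2*|\widehat{\tilde\psi}|$ by Cauchy–Schwarz. Therefore
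$$\sum_n(1+|n|/R)^{2s}|\hat v(n/R)|^2\le CR^d\|v\|_{H^s}^2 .$$
With $1/p_*=1/2-1/q$, the sequence $(1+|n|/R)^{-s}$ has $\ell^{p_*}$ norm at most $CR^{d/2-d/q}$. Hölder's inequality gives (4.5).

Fix $z\in Z_R$. For $R>6$, the cube $B=(z+Q')/R$ has disjoint $\Gamma^*$-translates. For $e\in\mathcal K$ define $g_e$ by setting $\hat g_e=0$ off $B+\Gamma^*$ and
$$(\hat g_e(\xi+\gamma))_{\gamma\in\Gamma^*}=\psi(y)\,\Pi(\xi)L(y)^*e,\qquad \xi=(z+y)/R\in B .$$
By (2.1), $g_e\in V$. Put $v_{k,e}=\langle\psi LU_k,e\rangle$. Since $\Pi\Phi_k=\Phi_k$, Plancherel's theorem gives
$$|\langle f_k(\cdot-n),g_e\rangle|=R^{-d}|\hat v_{k,e}(n/R)| .$$
So (1.1) and (4.5) give $\|g_e\|_2^2\le CR^{-2d/q}\sum_k\|v_{k,e}\|_{H^s}^2$.

Sum over an orthonormal basis of $\mathcal K$ and use (4.3) and (4.4):
$$cR^{-d}\le R^{-d}\int\psi^2\|L\Pi\|_{\mathrm{HS}}^2\,dy=\sum_e\|g_e\|_2^2\le CR^{-2d/q}\epsilon_z^2 .$$
Thus $\epsilon_z^2\ge cR^{1-t}$ for each of at least $cR^{d-1}$ points $z$. By (4.2), $M_t(R)\ge c$ for all large integers $R$. Changing $R$ by a bounded factor changes $M_t(R)$ by a bounded factor, so the bound holds for all $R\ge1$.

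### 4.4. Minimal systems

Minimality provides $\tilde f_k\in L^2$ with $\langle f_l(\cdot-n),\tilde f_k\rangle=\delta_{kl}\delta_{n0}$. Let $\Psi_k(\xi)=(\hat f_k(\xi+n))_{n\in\mathbb Z^d}$, and define $\tilde\Psi_k$ likewise from $\tilde f_k$. Comparing Fourier coefficients gives $\langle\Psi_l(\xi),\tilde\Psi_k(\xi)\rangle=\delta_{kl}$ a.e. Hence the locally integrable function $\beta=\sum_k\|\tilde\Psi_k\|^2$ satisfies
$$|\alpha|^2\le\beta(\xi)\Big\|\sum_k\alpha_k\Psi_k(\xi)\Big\|^2\qquad(\alpha\in\mathbb C^K).$$

Let $B$ be a half-open unit cube. By (2.1), $1_{B+\Gamma^*}\hat f_k$ is the Fourier transform of an element of $V$. Its $\mathbb Z^d$-fiber at $\xi\in B$ is $\Phi_k(\xi)$ extended by zero.

It follows that for a.e. $\xi$, the zero extension of any $v\in\operatorname{ran}\Phi(\xi)$ has the form $\sum\alpha_k\Psi_k(\xi)$. Then $v=\Phi(\xi)\alpha$ with $|\alpha|^2\le\beta(\xi)\|v\|^2$. Consequently every operator $L$ on $\mathcal H$ satisfies
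$$\|L\Pi(\xi)\|^2\le\beta(\xi)\sum_k\|L\Phi_k(\xi)\|^2.\tag{4.6}$$

Take $t=2$. By (4.2), at least half of the points $z\in Z_R$ satisfy $\epsilon_z^2\le CM_2(R)/R$. For each such $z$, combine (4.3), (4.4), (4.6) and Chebyshev's inequality. This gives
$$\beta\big((z+y)/R\big)\ge cR/M_2(R)$$
for all $y$ in a subset of $Q$ of measure at least $1/8$.

The cubes $(z+Q)/R$ have bounded overlap and lie in $X'=[-2,N+2]^d$. So $\beta\ge cR/M_2(R)$ on a subset of $X'$ of measure greater than $c/R$. If $\beta^*$ is the decreasing rearrangement of $\beta|_{X'}$, then
$$\sum_{j\text{ large}}\frac1{M_2(2^j)}\le C\sum_j2^{-j}\beta^*(c2^{-j})\le C\int_{X'}\beta<\infty .$$

### 4.5. The remaining assertions

If $R^t\tau_F(R)\to0$, then the integrals of $|x|^t|F|^2$ over dyadic annuli tend to zero, and so $M_t(2^j)\to0$. This proves the $\limsup$ assertion.

For $a>0$, summing the geometrically decaying kernel in the definition of $M_t$ gives
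$$\sum_{j\ge1}j^{-a}M_t(2^j)\le C\int\frac{|x|^t}{\log^a(2+|x|)}|F|^2 .$$
In part 1, the left side diverges for $a=1$. In part 2 it diverges for $a=2$, because
$$\Big(\sum_{j\le J}\frac1j\Big)^2\le\sum_{j\le J}\frac{M_2(2^j)}{j^2}\ \sum_{j\le J}\frac1{M_2(2^j)}$$
when $M_2$ is finite. Theorem B is proved. ∎

## 5. A random sampling lemma

From now on, distances on the frequency side are taken in the maximum norm. For $h\in L^2(\mathbb T^d)$ put $\|h\|_{A_p}=\|\hat h\|_{\ell^p}$, so that $\|h\|_2\le\|h\|_{A_p}$. Write $e_n(\xi)=e^{2\pi in\cdot\xi}$.

Fix a real even $\chi\in C_c^\infty((-1,1)^d)$ with $\int\chi^2=1$ and no zeros in $[-1/2,1/2]^d$. For $0<r\le1/4$, regard $\chi_r=r^{-d/2}\chi(\cdot/r)$ and $\kappa_r=\chi_r^2$ as functions on $\mathbb T^d$.

The next lemma uses Maurey's empirical method, as in work on the restricted isometry property [11, 5]. Its use at successive scales is in the spirit of the random Cantor sets of Łaba and Wang [7].

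**Lemma 5.1.** *Let $0<b,r\le1/4$ and $\ell=\log\frac1{br}$. Let $\nu$ be a finite sum of independent random positive measures on $\mathbb T^d$, each of mass at most $b$, with $\nu(\mathbb T^d)\le1$. Put $\bar\nu=\mathbb E\nu$. With probability at least $1-4^{-d}$,*
$$\int|h|^2\,(\mu*\kappa_r)\le C\int|h|^2\,(\mu'*\kappa_r)+Cb\,r^{-2d/q}\ell^3\|h\|_{A_p}^2\tag{5.1}$$
*holds for all $h$ and for both choices $(\mu,\mu')=(\nu,\bar\nu)$ and $(\bar\nu,\nu)$. Here $C$ depends only on $d,q,\chi$.*

*Proof.* **Step 1: a finite family of sets.** If $S$ is a sum of independent $[0,1]$-valued variables, convexity gives $\mathbb Ee^S\le e^{2\mathbb ES}$ and $\mathbb Ee^{-S}\le e^{-\mathbb ES/2}$. Apply this to $S=\nu(U)/b$, for a Borel set $U$. By Markov's inequality, with probability at least $1-2e^{-u}$,
$$\mu(U)\le2\mu'(U)+2bu\qquad\text{for both choices of }(\mu,\mu').$$

Let
$$\mathcal D=\{0\}\cup\{\pm e_n,\pm ie_n:|n|\le1/(br)\}.$$
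For each dyadic $\lambda\in[b,1]$, let $\mathcal N_\lambda$ be the set of averages of $k_\lambda=\lceil128\,\ell\lambda^{-2}\rceil$ elements of $\mathcal D$, with repetition allowed. Then $\log\#\mathcal N_\lambda\le C\ell^2\lambda^{-2}$.

Take $u=C_1\ell^2\lambda^{-2}$ with $C_1$ large, and use a union bound. With probability at least $1-4^{-d}$, every $\lambda$ and every $g'\in\mathcal N_\lambda$ satisfy
$$\mu\{|g'|>\tfrac34\lambda\}\le2\mu'\{|g'|>\tfrac34\lambda\}+Cb\ell^2\lambda^{-2}.\tag{5.2}$$
Fix such an outcome.

**Step 2: the convex hull.** Let $g\in\operatorname{conv}\mathcal D$. Let $g'$ be the average of $k_\lambda$ independent $\mathcal D$-valued random functions with mean $g$. For each $\xi$, Hoeffding's inequality for the real and imaginary parts gives
$$\mathbb P\big(|g'(\xi)-g(\xi)|>\lambda/4\big)\le4e^{-k_\lambda\lambda^2/64}\le b .$$
Average (5.2) over $g'$. Since both measures have mass at most 1, we get
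$$\mu\{|g|>\lambda\}\le2\mu'\{|g|>\lambda/2\}+Cb\ell^2\lambda^{-2}.$$
As $|g|\le1$, we have the pointwise bounds
$$|g|^2\le4b^2+4\sum_\lambda\lambda^21_{|g|>\lambda},\qquad\sum_\lambda\lambda^21_{|g|>\lambda/2}\le6|g|^2 .$$
There are $O(\ell)$ values of $\lambda$. Hence $\int|g|^2d\mu\le C\int|g|^2d\mu'+Cb\ell^3$.

**Step 3: truncation.** Put $\|g\|_*=\sum_n(1+r|n|)|\hat g(n)|$. If $\|g\|_*\le1/2$, the truncation of $g$ to $|n|\le1/(br)$ lies in $\operatorname{conv}\mathcal D$ and is uniformly within $b$ of $g$. By homogeneity, every continuous $g$ satisfies
$$\int|g|^2d\mu\le C\int|g|^2d\mu'+Cb\ell^3\|g\|_*^2.\tag{5.3}$$

**Step 4: frequency windows.** For $k\in\mathbb Z^d$ put $g_k=(e_{-k}h)*\chi_r$. Parseval's identity gives $\sum_k|g_k|^2=|h|^2*\kappa_r$ at every point. Also
$$\|g_k\|_*=\sum_n|\hat h(n+k)|\,\omega_n,\qquad\omega_n=r^{d/2}(1+r|n|)|\hat\chi(rn)| .$$
With $1/p_1=1/2+1/q$ we have $\|\omega\|_{\ell^{p_1}}\le Cr^{-d/q}$. Young's inequality gives $\sum_k\|g_k\|_*^2\le Cr^{-2d/q}\|h\|_{A_p}^2$. Summing (5.3) over the $g_k$ proves (5.1). ∎

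## 6. Two random domains

For an open set $\Omega$, write $\Omega(\delta)=\{\xi\in\Omega:\operatorname{dist}(\xi,\partial\Omega)\le\delta\}$. Put $\delta_j=2^{-j^2}$. Fixed powers of $j$ and of $\delta_j/\delta_{j+1}=2^{2j+1}$ are bounded by $C^j$.

**Proposition 6.1.** *Let $t=t_q$ or $t=\min(t_q,2)$. There is a nonempty bounded open set $\Omega\subset\mathbb R^d$ with disjoint integer translates such that*
$$|\Omega(\delta_j)|\le C^j\delta_j,\qquad\int_{\Omega(\delta_j)}|h|^2\le C^j\delta_j^{\,t-1}\|h\|_{A_p}^2\tag{6.1}$$
*for all large $j$ and all periodic $h$ that vanish a.e. outside $\Omega+\mathbb Z^d$. For $t=\min(t_q,2)$, the set $\Omega+\mathbb Z^d$ can be taken to have full measure.*

In both constructions $j_0$ is a large fixed integer and $\|h\|_{A_p}=1$. The random choices do not depend on $h$.

### 6.1. A tile with rough boundary: $t=\min(t_q,2)$

If $d=1$, take $\Omega=(0,1)$. The Hölder and Hausdorff–Young inequalities give $\int_{\Omega(\delta)}|h|^2\le(2\delta)^{1-2/q}$, as required.

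Let $d\ge2$. We construct 1-Lipschitz functions $\phi_j:\mathbb T^{d-1}\to\mathbb R$, starting with $\phi_{j_0}=0$. Put
$$Y_j=\{(u,y)\in\mathbb T^d:|y-\phi_j(u)|\le4\delta_j\},\qquad J_j=\delta_j^{-1}\int_{Y_j}|h|^2 .$$

Divide $\mathbb T^{d-1}$ into cells of side $2^j\delta_j$. Give the vertices independent values, uniform in $[-\delta_j,\delta_j]$. Interpolate multilinearly, and add the result to $\phi_j$ to obtain $\phi_{j+1}$. The increment has Lipschitz constant at most $(d-1)2^{1-j}$. So all $\phi_j$ are 1-Lipschitz if $j_0$ is large.

Let $\nu$ be the image of Lebesgue measure under $u\mapsto(u,\phi_{j+1}(u))$. Take $r=16\delta_{j+1}\le\delta_j$. We claim that
$$\bar\nu*\kappa_r\le C\delta_j^{-1}1_{Y_j},\qquad\nu*\kappa_r\ge c\,\delta_{j+1}^{-1}1_{Y_{j+1}}.\tag{6.2}$$

For fixed $u$, the increment is a convex combination of independent uniform variables, and one coefficient is at least $2^{1-d}$. Its law therefore has density at most $C/\delta_j$ and is supported in $[-\delta_j,\delta_j]$. Since $\phi_j$ is 1-Lipschitz, the first bound follows.

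For the second bound, let $|y-\phi_{j+1}(u)|\le r/4$. Then $\kappa_r(u-u',y-\phi_{j+1}(u'))\ge cr^{-d}$ whenever $|u'-u|\le r/4$. Integrate in $u'$.

Split the cells into $2^{d-1}$ classes according to the parities of their coordinates. Cells in one class have disjoint vertex sets. The corresponding pieces of $\nu$ are therefore independent, and each has mass $b=(2^j\delta_j)^{d-1}$.

With positive probability, (5.1) holds for all the classes. Fix such an outcome. Summing over the classes and using (6.2), we get
$$J_{j+1}\le CJ_j+C^j\delta_{j+1}^{\,d-1-2d/q}=CJ_j+C^j\delta_{j+1}^{\,t_q-2}.$$
Since $J_{j_0}\le\delta_{j_0}^{-1}$, iteration gives
$$\int_{Y_j}|h|^2\le C^j\delta_j\max(1,\delta_j^{\,t_q-2})=C^j\delta_j^{\,t-1}.\tag{6.3}$$

The limit $\phi=\lim\phi_j$ is 1-Lipschitz and satisfies $|\phi-\phi_j|\le2\delta_j$. Thus $Y_j$ contains the $\delta_j$-neighbourhood of the graph of $\phi$.

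Let $\xi^{(i)}$ denote $\xi$ with its $i$-th coordinate omitted. Define
$$\Theta(\xi)=\big(\xi_i-\phi(\xi^{(i)})\big)_{i=1}^d,\qquad\Omega=\Theta^{-1}\big((0,1)^d\big).$$
The set $\Omega$ is bounded and open. Since $\Theta(\xi+n)=\Theta(\xi)+n$, its integer translates are disjoint.

Modulo $\mathbb Z^d$, the complement of these translates consists of $d$ copies of the graph of $\phi$ with permuted coordinates. This complement is null and contains $\partial\Omega$. Coordinate permutations preserve $\|\cdot\|_{A_p}$, so (6.3) and $|Y_j|=8\delta_j$ give (6.1).

*Remark.* At $q=2d/(d-1)$, (6.3) is a local $L^2$ restriction estimate with subpolynomial loss for a Lipschitz hypersurface. Knapp's example excludes such an estimate for $C^2$ hypersurfaces. This is why a rough boundary is needed.

### 6.2. A perforated cube: $t=t_q$

We work in $\mathbb T^d$ and write $[S]_\delta$ for the closed $\delta$-neighbourhood of $S$. Let $S_{j_0}$ be the image of $\partial[0,1]^d$.

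Given $S_j$, let $B_j$ be the union of the closed grid cubes of side $\delta_j$ that meet $[S_j]_{\delta_j}$. Choose one uniform random point in each of these cubes, independently, and call the resulting set $\Xi_j$. Let $\nu$ give mass $b=\delta_j^d$ to each point, so that $\bar\nu=1_{B_j}\,d\xi$. Fix an outcome for which (5.1) holds with both $r=\delta_{j+1}$ and $r=12\delta_{j+1}$.

The *holes* of generation $j$ are the closed cubes of radius $\delta_{j+1}$ centred at the points of $\Xi_j$. Let $S_{j+1}$ be the union of $S_j$ and the boundaries of these holes. Finally, let $\Omega\subset(0,1)^d$ be the complement of the closure of the union of $S_{j_0}$ and all holes.

**Geometry.** The set $S_{j+1}$ and the holes of generation $j$ lie in $[S_j]_{3\delta_j}$. So all holes of generation at least $j$ lie in $[S_j]_{4\delta_j}$. Taking $j=j_0$ shows that $\Omega\ne\emptyset$.

A point of $\partial\Omega$ that lies in a hole of generation less than $j$ must lie on the boundary of that hole, and hence in $S_j$. Therefore $\partial\Omega\subset[S_j]_{4\delta_j}$, and
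$$\Omega(\delta_j)\subset[S_j]_{5\delta_j}.$$

The set $S_j$ is a union of boundaries of cubes with sides at least $\delta_j$. Let $\alpha_j$ be the sum of the $(d-1)$-th powers of these sides. Then $|[S_j]_{5\delta_j}|\le C\alpha_j\delta_j$, and so $\#\Xi_j\le C\alpha_j\delta_j^{1-d}$. It follows that $\alpha_{j+1}\le C\alpha_j$. This proves the first bound in (6.1).

**The integral bound.** Put $I_j=\int_{[S_j]_{5\delta_j}}|h|^2$.

First take $r=\delta_{j+1}$. Then $\bar\nu*\kappa_r\ge c$ on $B_j$, while $\nu*\kappa_r$ is supported in the holes, where $h=0$. So (5.1) with $\mu=\bar\nu$ gives
$$\int_{B_j}|h|^2\le C^j\delta_{j+1}^{\,d-2d/q}.$$

Next take $r=12\delta_{j+1}$. Then $\nu*\kappa_r\ge c(\delta_j/\delta_{j+1})^d$ on $[\Xi_j]_{6\delta_{j+1}}$, and $\bar\nu*\kappa_r\le1_{[S_j]_{5\delta_j}}$. So (5.1) with $\mu=\nu$ gives
$$\int_{[\Xi_j]_{6\delta_{j+1}}}|h|^2\le C(\delta_{j+1}/\delta_j)^dI_j+C^j\delta_{j+1}^{\,d-2d/q}.$$

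Since $[S_{j+1}]_{5\delta_{j+1}}\subset B_j\cup[\Xi_j]_{6\delta_{j+1}}$, these two estimates yield
$$\delta_{j+1}^{-d}I_{j+1}\le C\delta_j^{-d}I_j+C^j\delta_{j+1}^{-2d/q}.$$
Iterating from $I_{j_0}\le1$ gives $I_j\le C^j\delta_j^{\,d-2d/q}=C^j\delta_j^{\,t_q-1}$. This completes the proof of Proposition 6.1. ∎

## 7. Proof of Theorem C

Let $\Omega$ be a nonempty bounded open set with disjoint integer translates. Then $\Omega(1)=\Omega$. Put $v_i=|\Omega(2^{-i})|$.

Mollify the indicator of $\Omega\setminus\Omega(2^{-i-1})$ at scale $2^{-i-2}$. This gives $\zeta_i\in C_c^\infty(\Omega)$ such that, for every $m\ge1$,
$$0\le\zeta_i\le1,\qquad\zeta_i=1\text{ on }\Omega\setminus\Omega(2^{-i}),\qquad\|\nabla^m\zeta_i\|_2\le C_m2^{mi}v_i^{1/2}.$$
For a positive summable sequence $(a_i)$, define $f$ by
$$\hat f=w=\sum_{i\ge1}a_i\zeta_i .$$
The function $w$ is bounded, positive on $\Omega$, and zero elsewhere. By the range function theorem,
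$$V=\{g\in L^2:\hat g=0\text{ a.e. off }\Omega\},$$
which is invariant under all translations.

We need two estimates. Since $w\ge a_i$ on $\Omega\setminus\Omega(2^{-i})$,
$$\int_\Omega\frac{|h|^2}{w^2}\le\sum_{i\ge1}a_i^{-2}\int_{\Omega(2^{1-i})}|h|^2.\tag{7.1}$$
The second estimate is
$$\tau_f(2^J)^{1/2}\le C_m\sum_{i\le J}a_i2^{m(i-J)}v_i^{1/2}+C_mv_J^{1/2}\sum_{i>J}a_i.\tag{7.2}$$
For $i\le J$, it follows from Plancherel's theorem and the derivative bound. For $i>J$, write $\zeta_i=\zeta_J+(\zeta_i-\zeta_J)$ and also use $\|\zeta_i-\zeta_J\|_2^2\le v_J$.

**Parts 1 and 2.** Take $\Omega$ from Proposition 6.1, with $t=t_q$ and $t=\min(t_q,2)$ respectively. Since $q>2$, we have $t>1$.

Apply (6.1) with $j=\lfloor\sqrt{i-1}\rfloor$, enlarging the constant to cover small $i$. For all $i\ge1$ and all periodic $h$ vanishing off $\Omega+\mathbb Z^d$, this gives
$$v_i\le2^{-i}e^{C_2\sqrt i},\qquad\int_{\Omega(2^{1-i})}|h|^2\le2^{-i(t-1)}e^{C_2\sqrt i}\|h\|_{A_p}^2 .$$
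Choose $a_i=2^{-i(t-1)/2}e^{C_2\sqrt i}$. Then (7.2) with $m>t/2$ gives $\tau_f(2^J)\le2^{-Jt}e^{C\sqrt J}$, which is the required decay. Moreover (7.1) gives
$$\int_\Omega|h|^2w^{-2}\le C\|h\|_{A_p}^2.\tag{7.3}$$

For $g\in V$, let $h$ be the periodization of $\hat gw$. Then $\hat h(-n)=\langle g,f(\cdot-n)\rangle$, and the left side of (7.3) equals $\|g\|_2^2$. So (1.1) holds.

In part 2, the set $\Omega$ tiles, so (7.3) applies to $h=1$. Thus $1_\Omega/w\in L^2$. The integer translates of its inverse Fourier transform are biorthogonal to $\mathcal T(f)$. Hence $\mathcal T(f)$ is minimal.

**Part 3.** Take $\Omega=(0,1)^d$ and $a_i^2=2^{-i}i^{1+\varepsilon/2}$. Here $v_i\le C2^{-i}$. By (7.1) with $h=1$ we have $1_\Omega/w\in L^2$, so $\mathcal T(f)$ is minimal.

By (7.2) with $m=2$, $\tau_f(2^J)\le C4^{-J}J^{1+\varepsilon/2}$. Therefore
$$\int\frac{|x|^2}{\log^{2+\varepsilon}(2+|x|)}|f|^2\le C+C\sum_{J\ge1}J^{-1-\varepsilon/2}<\infty .\qquad∎$$

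## References

1. A. Aldroubi, Q. Sun, H. Wang, *Uncertainty principles and Balian–Low type theorems in principal shift-invariant spaces*, Appl. Comput. Harmon. Anal. 30 (2011), 337–347.
2. M. Bownik, *The structure of shift-invariant subspaces of $L^2(\mathbb R^n)$*, J. Funct. Anal. 177 (2000), 282–309.
3. Yu. Brudnyi, M. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR Izv. 7 (1973), 345–356.
4. D. Hardin, M. Northington V, A. Powell, *A sharp Balian–Low uncertainty principle for shift-invariant spaces*, Appl. Comput. Harmon. Anal. 44 (2018), 294–311; arXiv:1510.04855.
5. I. Haviv, O. Regev, *The restricted isometry property of subsampled Fourier matrices*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017.
6. M. Kolountzakis, T. Wolff, *On the Steinhaus tiling problem*, Mathematika 46 (1999), 253–280.
7. I. Łaba, H. Wang, *Decoupling and near-optimal restriction estimates for Cantor sets*, Int. Math. Res. Not. (2018), 2944–2966.
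8. S. Nitzan, A. Olevskii, *Sparse exponential systems: completeness with estimates*, Israel J. Math. 158 (2007), 205–215.
9. S. Nitzan, J.-F. Olsen, *A quantitative Balian–Low theorem*, J. Fourier Anal. Appl. 19 (2013), 1078–1092.
10. M. Northington V, *Uncertainty principles for Fourier multipliers* (results joint with S. Nitzan and A. Powell), J. Fourier Anal. Appl. 26 (2020); arXiv:1907.08812.
11. M. Rudelson, R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. 61 (2008), 1025–1045.
12. R. Tessera, H. Wang, *Uncertainty principles in finitely generated shift-invariant spaces with additional invariance*, J. Math. Anal. Appl. 410 (2014), 134–143.

Theorem numbers for [4] and [10] refer to the arXiv versions.
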